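\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\impl}{\supset}
\newcommand{\To}{\Rightarrow}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Fin}{\mathcal F}
\newcommand{\Cores}{\mathcal K}
\newcommand{\gfp}{\mathsf{gfp}\,}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\nm}[1]{\mathsf{#1}}

\begin{document}
\title{Coinductive Proof Search in First-Order Logic:\\ Which Solution Spaces Are Finitary?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The full solution space of a sequent is a coinductive lambda-term that records all finite and infinite runs of proof search. Esp\'{\i}rito Santo, Matthes and Pinto proved that, in intuitionistic propositional logic, it is always denoted by a finite term with formal sums and greatest fixed points. We determine how far this theorem extends to first-order logic. Decontraction is generalized to an operation along morphisms of sequents, and the theorem is proved, with all connectives, for a class of \emph{stratified} sequents that contains Mints's positive class and the one-variable fragment. Among classes defined by quantifier dependencies this is optimal: for every other dependency pattern, one-sorted or many-sorted relational, there is a sequent whose proof schemes do not even form a context-free language. For positive sequents of size $n$ and fixed quantifier depth $d\geq1$, the optimal size of a representation is $(d+1)$-fold exponential in $\Theta(n)$. For individual function-free sequents we give an exact criterion and a procedure that finds a representation whenever there is one, and we show that existence is undecidable.
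\end{abstract}

\section{Introduction}\label{sec:intro}

Bottom-up proof search produces more than proofs. It meets choice points, dead ends and runs that go on forever. All of these can be recorded in one infinite lambda-term with formal sums, the \emph{full solution space} $\Sol(\sigma)$ of the sequent $\sigma$. The Equivalence Theorem of Esp\'{\i}rito Santo, Matthes and Pinto \cite{EMP21} says that in implicational logic this object has a finite description: one can compute a term $\Fin(\sigma)$ with fixed-point operators such that $\sem{\Fin(\sigma)}=\Sol(\sigma)$. The reason is that every sufficiently long branch of the search returns to an earlier sequent, up to duplicated hypotheses. An operation called \emph{decontraction} accounts for the duplicates. The same authors have since treated polarized and full propositional logic \cite{EMP25}. First-order logic is named in \cite{EMP21} as a direction for future work.

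With quantifiers the argument breaks down, because each eigenvariable brings new formulas into the context. The closest known result is due to Dowek and Jiang \cite{DJ09}. It concerns the finite proofs of \emph{positive} formulas over $\impl$ and $\forall$, in which no quantifier ever needs a witness. A grammar generates schemes of these proofs, and a second algorithm expands each scheme into proofs.

We close a cycle whenever two sequents can be mapped into each other by identifying variables, and we find the exact range of this method. The results are the following.
\begin{enumerate}
\item The Equivalence Theorem holds for all \emph{stratified} sequents of many-sorted intuitionistic first-order logic, with all connectives (Theorem~\ref{thm:equiv}). These include all propositional and all positive sequents, as well as sequents that mix eigenvariables and witnesses.
\item Stratification is necessary (Theorem~\ref{thm:dich}). Over one sort, with arbitrary function symbols, exactly three kinds of quantifier pattern guarantee a finitary representation; they are listed in Example~\ref{ex:patterns}. The classification is also complete for many-sorted relational signatures. The obstruction does not depend on our choice of finitary calculus.
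\item Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. For positive sequents of size $n$ and fixed quantifier depth $d\geq1$, the worst-case size of a smallest representation is $\exp_{d+1}(\Theta(n))$ (Theorems~\ref{thm:equiv} and~\ref{thm:size}).
\item A function-free sequent has a representation if and only if the search that contracts as much as possible at every step meets finitely many sequents up to isomorphism. This property is semi-decidable and undecidable (Theorem~\ref{thm:core}).
\end{enumerate}

Section~\ref{sec:back} fixes the proof system and the quantifier patterns. Sections~\ref{sec:coind} and~\ref{sec:decon} define solution spaces and decontraction. Section~\ref{sec:fin} develops the finitary system and proves the equivalence, and Section~\ref{sec:limits} establishes its limits. Section~\ref{sec:appl} derives decision and counting procedures. Section~\ref{sec:final} discusses related work and the origin of the ideas used.

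\section{Background}\label{sec:back}

\subsection{First-order logic, reduced to normal forms}

A signature has finitely many sorts, finitely many function symbols of positive arity, and countably many predicate symbols of each arity. Constants are treated as free variables. Formulas are built from atoms and $\bot$ with $\impl,\wedge,\vee,\forall,\exists$, and are taken up to renaming of bound variables. Implication associates to the right. If $H$ is a list $A_1,\dots,A_k$, then $H\impl B$ means $A_1\impl\cdots\impl A_k\impl B$.

A \emph{context} $\Gamma$ is a finite set of declarations of sorted individual variables $a$ and of hypotheses $x:A$, with no variable declared twice. In a \emph{sequent} $\sigma=(\Gamma\To C)$, all free individual variables must be declared. We call $C$ the \emph{goal}. A \emph{witness} is a term built from declared variables. The size of a syntactic object is its number of symbols.

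We call the bottom-up rule applications at $\sigma$ its \emph{moves}. The \emph{introductions} are:
\[
\begin{array}{lll}
\text{goal}&\text{move}&\text{premises}\\\hline
A\impl B&\lambda x^A&\Gamma,x:A\To B\\
\forall a\,A&\lambda a&\Gamma,a\To A\\
A_1\wedge A_2&\nm{pair}&\Gamma\To A_1\ \text{ and }\ \Gamma\To A_2\\
A_1\vee A_2&\nm{inj}_i\quad(i=1,2)&\Gamma\To A_i\\
\exists a\,A&\nm{pack}_t\quad(t\text{ a witness})&\Gamma\To A[t/a]
\end{array}
\]
Atoms, $\bot$, disjunctions and existential formulas are called \emph{stable}. A \emph{spine} of a formula descends into it until a stable formula, the \emph{target}, is reached. From $B\impl A$ it goes to $A$ and records $B$ as an \emph{argument}. From $A_1\wedge A_2$ it goes to a chosen $A_i$. From $\forall a\,A$ it goes to $A[t/a]$, for a chosen witness $t$.

If $C$ is stable, there are also \emph{eliminations}. An elimination consists of a hypothesis in $\Gamma$ and a spine of its formula, whose target $R$ must equal $C$ if $R$ is an atom. Its premises are $\Gamma\To B$ for each argument $B$, followed by
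\begin{itemize}
\item $\Gamma,y:A_1\To C$ and $\Gamma,y:A_2\To C$, if $R=A_1\vee A_2$;
\item $\Gamma,a,y:A\To C$, if $R=\exists a\,A$.
\end{itemize}
Newly declared variables are fresh and chosen by some fixed rule. Newly declared individual variables are \emph{eigenvariables}. We write $\sigma_{m,i}$ for the $i$-th premise of the move $m$ of $\sigma$. A \emph{branch} is a sequence of sequents, each a premise of a move of the preceding one.

These rules generate the long normal forms of natural deduction. On propositional implicational sequents they are the rules of \cite{EMP21}. They have the following \emph{descent property}: each formula of a premise is a formula of the conclusion, or is obtained from one by descending to subformulas and instantiating the quantifiers passed on the way.

\subsection{Quantifier patterns}

The goal of a sequent is in positive position, the hypotheses are in negative position, and the sign changes to the left of $\impl$. A quantifier occurrence is \emph{strong} if it is a positive $\forall$ or a negative $\exists$, and \emph{weak} otherwise. Thus strong quantifiers introduce eigenvariables and weak ones receive witnesses. A sequent without weak quantifiers is called \emph{positive}. For quantifier occurrences $u,v$ we write $u\to v$, and say that $v$ \emph{depends on} $u$, if the variable bound by $u$ is free in the subformula that starts at $v$.

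\begin{definition}[Patterns]
A \emph{pattern} is a finite directed graph $G$, possibly with loops, in which each vertex has a sort and is either strong or weak. A sequent \emph{conforms to} $G$ if its quantifier occurrences can be mapped to vertices of the same sort and strength so that dependencies go to edges.
\end{definition}

\begin{definition}[Stratification]
A vertex is \emph{active} if some strong vertex has the same sort. There is a \emph{feeding edge} from each strong vertex to each weak vertex of the same sort. The pattern $G$ is \emph{stratified} if:
\begin{itemize}
\item[(S0)] no function symbol has the sort of a weak vertex as its result sort;
\item[(S1)] no edge of $G$ leads from an active vertex to an active weak vertex;
\item[(S2)] when the feeding edges are added to $G$, no cycle of active vertices uses a feeding edge.
\end{itemize}
A sequent is \emph{stratified} if it conforms to a stratified pattern.
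\end{definition}

Condition (S0) says that all witnesses are variables. It implies that each sequent met in the search has finitely many moves.

\begin{example}\label{ex:patterns}
Over a single sort, a pattern is stratified exactly when one of the following holds:
\begin{enumerate}
\item it has no weak vertex;
\item it has no strong vertex, and there are no function symbols;
\item no edge starts or ends at a weak vertex, and there are no function symbols.
\end{enumerate}
Indeed, if a strong vertex exists, then all vertices are active, (S1) excludes edges into weak vertices, and (S2) excludes edges from weak to strong ones. The first case gives the positive sequents of Mints \cite{Min68}. The third covers the one-variable fragment, and allows it to be mixed with arbitrarily nested strong quantifiers. With several sorts, some alternation is possible too, as in a hypothesis $\forall a\exists b\,R(a,b)$ where $a$ and $b$ have different sorts.
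\end{example}

\section{Coinductive representation of proof search}\label{sec:coind}

The following three definitions are read coinductively. A \emph{solution} of $\sigma$ is an expression $m\tup{M_i}_i$, where $m$ is a move of $\sigma$ and $M_i$ is a solution of $\sigma_{m,i}$. A \emph{forest} of $\sigma$ is a formal sum $\sum_{m\in I}m\tup{N_{m,i}}_i$, where $I$ is a set of moves of $\sigma$ and $N_{m,i}$ is a forest of $\sigma_{m,i}$. The solution $m\tup{M_i}_i$ is a \emph{member} of this forest if $m\in I$ and each $M_i$ is a member of $N_{m,i}$.

A \emph{proof} is a finite solution. Unlike those of \cite{EMP21}, our forests are typed from the start and have at most one summand for each move. Two forests are therefore equal if they agree up to every finite depth, and the forests of $\sigma$ form a complete ultrametric space in the usual way.

\begin{definition}[Full solution space]
$\Sol(\sigma):=\sum_m m\tup{\Sol(\sigma_{m,i})}_i$, where $m$ ranges over all moves of $\sigma$.
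\end{definition}

The members of $\Sol(\sigma)$ are exactly the solutions of $\sigma$.

We also need a view of solutions without names. The \emph{skeleton} of a formula is obtained by deleting the arguments of its atoms and the names, but not the sorts, of its bound variables. The \emph{label} of an elimination consists of the skeleton of the hypothesis used and the choices of conjuncts in the spine. The label of an introduction is the connective introduced, together with $i$ in the case of $\nm{inj}_i$. The label determines the number of premises. The \emph{scheme} of a solution is the tree of the labels of its moves. By the descent property, the schemes belonging to a given sequent use finitely many labels.

\section{Decontraction}\label{sec:decon}

\begin{definition}[Morphisms and contractions]
Let $\sigma'=(\Gamma'\To C')$ and $\sigma=(\Gamma\To C)$. A \emph{morphism} $h:\sigma'\to\sigma$ maps the individual variables of $\Gamma'$ to those of $\Gamma$, preserving sorts, and the hypothesis variables of $\Gamma'$ to those of $\Gamma$. It must satisfy $hC'=C$, and $(hx:hA)\in\Gamma$ for every $(x:A)\in\Gamma'$.

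The sequents are \emph{equivalent}, written $\sigma'\sim\sigma$, if there are morphisms in both directions. A morphism between equivalent sequents is a \emph{contraction}.
\end{definition}

Contractions are closed under composition. Equivalence is decidable, as there are finitely many maps to try.

\begin{lemma}[Morphisms act on moves]\label{lem:act}
A morphism $h:\sigma'\to\sigma$ sends each move $m$ of $\sigma'$ to a move $hm$ of $\sigma$ with the same label, and extends to morphisms $h_{m,i}:\sigma'_{m,i}\to\sigma_{hm,i}$. These assignments respect identities and composition. Consequently, $h$ sends each solution of $\sigma'$ to a solution of $\sigma$ with the same scheme.
\end{lemma}
\begin{proof}
Apply $h$ to the hypothesis, formulas and witnesses in $m$. Substitution preserves main connectives, and it preserves the only side condition, which is an equation between atoms. The extension $h_{m,i}$ sends the fresh variables of $\sigma'_{m,i}$ to the corresponding ones of $\sigma_{hm,i}$. The action on solutions is obtained by corecursion.
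\end{proof}

\begin{definition}[Decontraction]
For $h:\sigma'\to\sigma$, the map $h^*$ from forests of $\sigma$ to forests of $\sigma'$ is defined corecursively by
\[
h^*\Bigl(\sum_{m\in I}m\tup{N_{m,i}}_i\Bigr):=\sum_{m'\,:\,hm'\in I}m'\tup{h_{m',i}^*N_{hm',i}}_i\,,
\]
where $m'$ ranges over moves of $\sigma'$.
\end{definition}

\begin{lemma}[Decontraction and full solution spaces]\label{lem:decon}
We have $\mathrm{id}^*N=N$, $(hg)^*N=g^*h^*N$ and $h^*\Sol(\sigma)=\Sol(\sigma')$. If $N$ and $N'$ agree up to depth $k$, then so do $h^*N$ and $h^*N'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:act}, the two sides of each equation have the same moves at the root, and their arguments form instances of the same equation. The equations follow by coinduction. The last claim follows by induction on $k$.
\end{proof}

Suppose that $\Gamma'$ extends $\Gamma$ by duplicates of hypotheses. Sending each duplicate to an original is a contraction $h$. On full solution spaces, $h^*$ then agrees with the operation $[\Gamma'/\Gamma]$ of \cite{EMP21}. The next two examples show what is new with quantifiers.

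\begin{example}\label{ex:run}
The following sequent is, up to the order of two hypotheses, an example from \cite{DJ09}:
\[
\rho_0:=\ f:\bigl(\forall a\,(P(a)\impl(P(a)\impl q)\impl q)\bigr)\impl q\ \To\ q.
\]
After $k$ uses of $f$ we reach a sequent $\rho_k$ with goal $q$ and additional declarations $a_j$, $x_j:P(a_j)$ and $y_j:P(a_j)\impl q$, for $1\leq j\leq k$. No set of formulas repeats. However, replacing the index $2$ by $1$ is a contraction $h:\rho_2\to\rho_1$, and
$h^*(y_1\tup{x_1})=y_1\tup{x_1}+y_2\tup{x_2}$.
The combination $y_1\tup{x_2}$ does not appear, since $x_2$ is not a move at the goal $P(a_1)$.
\end{example}

\begin{example}
This dependence on the goal cannot be avoided. \emph{Erase} a forest by replacing moves by their labels and reading sums as sets, up to bisimilarity. An operation that only copies summands and renames variables leaves the erasure unchanged. Finite fixed-point terms interpreted with such an operation have erasures with finitely many subforests.

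Now replace the first $P(a)$ in $\rho_0$ by $(P(a)\impl q)\impl q$. After $k$ uses of $f$, the least number of moves needed to reach a goal $q$ at which no summand has an empty argument is $2k$, because each $P(a_j)$ must be added to the context. This number can be read off the erasure, in which the goals $q$ are the nodes offering the label of $f$. So the erasure has infinitely many subforests.
\end{example}

\section{A typed finitary system for solution spaces}\label{sec:fin}

\subsection{The system and its semantics}

\emph{Finitary forests} are generated inductively by the rules below. Here $\Xi$ assigns sequents to fixed-point variables, and $I$ is a finite set of moves of $\sigma$.
\[
\frac{(X:\sigma)\in\Xi}{\Xi\vdash X:\sigma}\qquad
\frac{\Xi\vdash T:\sigma\qquad h:\sigma'\to\sigma\text{ a contraction}}{\Xi\vdash h^*T:\sigma'}
\]
\[
\frac{\Xi,X:\sigma\vdash T_{m,i}:\sigma_{m,i}\quad\text{for all $m\in I$ and all $i$}}
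{\Xi\vdash\gfp X^\sigma.\sum_{m\in I}m\tup{T_{m,i}}_i:\sigma}
\]
The term $h^*X$ takes the place of the relaxed binding of fixed-point variables in \cite{EMP21}. Let $\xi$ assign a forest of $\rho$ to each $(X:\rho)\in\Xi$. We put $\sem X_\xi:=\xi(X)$ and $\sem{h^*T}_\xi:=h^*\sem T_\xi$. The fixed-point term above denotes the unique $N$ such that
\begin{equation}\label{eq:fix}
N=\sum_{m\in I}m\tup{\sem{T_{m,i}}_{\xi[X\mapsto N]}}_i\,.
\end{equation}
To justify this, one shows along with the definition that $\sem T_\xi$ up to depth $k$ depends only on $\xi$ up to depth $k$, using Lemma~\ref{lem:decon} for $h^*$. The right-hand side of (\ref{eq:fix}) up to depth $k+1$ then depends only on $N$ and $\xi$ up to depth $k$. So Banach's theorem applies, and the fixed point inherits the property.

A \emph{finitary representation} of $\sigma$ is a closed $T:\sigma$ with $\sem T=\Sol(\sigma)$.

\begin{lemma}\label{lem:full}
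If $T:\sigma$ is closed and each sum in $T$ ranges over all moves of its sequent, then $T$ is a finitary representation of $\sigma$.
\end{lemma}
\begin{proof}
We show $\sem T_\xi=\Sol(\sigma)$ by induction on $\Xi\vdash T:\sigma$, where $\xi(X)=\Sol(\rho)$ for $(X:\rho)\in\Xi$. Variables are immediate, and $h^*T$ is covered by Lemma~\ref{lem:decon}. For a fixed-point term, the induction hypothesis shows that $\Sol(\sigma)$ solves (\ref{eq:fix}).
\end{proof}

A representation is useful because the search can be analysed on its syntax alone. Let $T$ be closed, and call its fixed-point subterm occurrences \emph{states}. From any subterm $U$ we reach a state $\hat U$ by removing leading decontractions and then passing from a variable to its binder. This defines a finite top-down tree automaton $\mathcal A_T$ with initial state $\hat T$. In the state $\gfp X.\sum_{m\in I}m\tup{U_{m,i}}_i$ it may read the label of any $m\in I$ and continue in the states $\hat U_{m,i}$. It accepts every finite or infinite tree on which it has a run.

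Write $\sem U$ for the value of a subterm when each fixed-point variable has the value of its binder. Let $c_U$ be the composite of the contractions removed in passing to $\hat U$. Then $\sem U=c_U^*\sem{\hat U}$.

\begin{lemma}[Representations determine schemes]\label{lem:aut}
If $T$ is a finitary representation of $\sigma$, then $\mathcal A_T$ accepts exactly the schemes of the solutions of $\sigma$.
\end{lemma}
\begin{proof}
Let $U:\tau$ be a subterm of $T$. We give two corecursive constructions. Taking $U=T$ and $g=\mathrm{id}$ in them proves the two inclusions.

Given $g:\rho\to\tau$ and a member $m\tup{M_i}_i$ of $g^*\sem U$, we build a run from $\hat U$ on its scheme. Put $e=c_Ug$, so that $g^*\sem U=e^*\sem{\hat U}$. Then $\hat U$ has a summand $(em)\tup{U_i}_i$, and $M_i$ is a member of $e_{m,i}^*\sem{U_i}$. Take this transition and continue with $U_i$ and $e_{m,i}$.

Given $g:\tau\to\rho$ and a run from $\hat U$, we build a solution of $\rho$ whose scheme is the tree read. As $c_U$ is a contraction, there is a morphism from the type of $\hat U$ to $\tau$. Let $e$ be its composite with $g$. If the run starts with the summand $m\tup{U_i}_i$, make the move $em$ and continue with $U_i$ and $e_{m,i}$.
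\end{proof}

\subsection{Finitary representation of full solution spaces}

\begin{definition}
If $\sigma$ has a stable goal and $\sigma\sim\rho$ for some $(X:\rho)\in\Xi$, choose a morphism $h:\sigma\to\rho$ and put $\Fin(\sigma;\Xi):=h^*X$. Otherwise put
\[
\Fin(\sigma;\Xi):=\gfp Y^\sigma.\sum_m m\tup{\Fin(\sigma_{m,i};\Xi,Y:\sigma)}_i\,,
\]
with $Y$ fresh and $m$ ranging over all moves of $\sigma$. We write $\Fin(\sigma)$ when $\Xi$ is empty, and say that it is \emph{defined} if the recursion produces a finite term.
\end{definition}

By Lemma~\ref{lem:full}, $\Fin(\sigma)$ is a finitary representation whenever it is defined. Two propositional sequents are equivalent exactly when they have the same goal and the same set of assumed formulas. For implicational sequents, $\Fin(\sigma)$ is therefore the term of \cite{EMP21}, up to notation.

\begin{example}[Example~\ref{ex:run} continued]
Omitting unused fixed-point binders and the types of variables,
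\[
\Fin(\rho_0)=f\tup{\lambda a_1x_1y_1.\,\gfp X^{\rho_1}.\,y_1\tup{x_1}+f\tup{\lambda a_2x_2y_2.\,h^*X}}.
\]
\end{example}

The restriction to contractions is what gives representations their content. Without it, the bare equation can be satisfied for every first-order sequent, as follows. Let $\sigma^\circ$ be the \emph{collapsed} copy of $\sigma$: in it and in all its descendants, any two terms of the same sort are deemed equal. The identity on variables is a morphism $e:\sigma\to\sigma^\circ$, and Lemmas~\ref{lem:act}--\ref{lem:full} apply unchanged to morphisms with collapsed target.

\begin{proposition}\label{prop:all}
For every sequent $\sigma$, the term $\Fin(\sigma^\circ)$ is defined and $\Sol(\sigma)=e^*\sem{\Fin(\sigma^\circ)}$.
\end{proposition}
\begin{proof}
A collapsed sequent has finitely many moves. Up to equivalence, it is determined by the skeleton of its goal, the set of skeletons of its hypotheses and the set of sorts of its variables. Only finitely many such data arise from $\sigma^\circ$, and an infinite branch has infinitely many stable goals. So $\Fin(\sigma^\circ)$ is finite by K\"onig's lemma. Now apply Lemmas~\ref{lem:full} and~\ref{lem:decon}.
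\end{proof}

Here $e^*$ does all the first-order work, and the finite term does not tell us whether $\sigma$ is provable. We make no further use of collapsed sequents.

\subsection{Equivalence of representations for stratified sequents}

Fix a stratified sequent $\sigma$, and call the individual variables declared in it \emph{initial}. The first step is to show that the search links eigenvariables only along the paths of a tree of bounded height.

\begin{lemma}[Tree of eigenvariables]\label{lem:tree}
There is $d\geq1$ with the following property. Along any branch from $\sigma$, the eigenvariables can be placed, as they are introduced, in a tree of height at most $d$ below an extra root of depth $0$. Each formula on the branch is an instance by variables of a subformula of $\sigma$, and its eigenvariables lie on one path from the root. If $\sigma$ is positive, any bound $d\geq 1$ on its quantifier depth will do.
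\end{lemma}
\begin{proof}
Map $\sigma$ to a stratified pattern, and call a quantifier occurrence active if its image is. Consider the graph of the active occurrences, with the dependency edges and with a feeding edge from each strong occurrence to each weak one of the same sort. Dependencies lead to proper subformulas, so a cycle would use a feeding edge. Its image would then contain a cycle contradicting (S2). Hence the graph is acyclic.

Let $\rk(v)$ be one plus the largest number of dependency edges on a path ending at $v$, and let $d\geq1$ bound the ranks. Ranks increase strictly along dependency edges and weakly along feeding edges. For positive $\sigma$ they are at most the quantifier depth.

By the descent property and (S0), we can track each formula on the branch as $B\theta$. Here $B$ is a subformula occurrence of $\sigma$, and $\theta$ assigns a declared variable to each quantifier occurrence whose variable is free in $B$. We maintain three invariants:
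\begin{itemize}
\item[(a)] the eigenvariables in the range of $\theta$ lie on one path from the root;
\item[(b)] if $\theta(u)$ is an eigenvariable, then $u$ is active and $\theta(u)$ has depth at most $\rk(u)$;
\item[(c)] an eigenvariable introduced for $v$ has depth at most $\rk(v)$.
\end{itemize}
Descending through a connective only restricts $\theta$. When we descend through a quantifier $v$, the domain of $\theta$ consists of the $u$ with $u\to v$. There are three cases.

If $v$ is strong, make the new eigenvariable a child of the deepest eigenvariable in the range of $\theta$, or of the root if there is none. By (b), its depth is at most $\rk(v)$.

If $v$ is weak and not active, no eigenvariable has its sort. So the witness is initial.

If $v$ is weak and active, the range of $\theta$ contains no eigenvariable, by (S1) and (b). Thus (a) holds whatever the witness is. If the witness is an eigenvariable, it was introduced for a strong $u$ of the same sort. By (c), its depth is at most $\rk(u)\leq\rk(v)$.
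\end{proof}

The \emph{home} of a formula on the branch is its deepest eigenvariable, or the root if it has none. Its \emph{template} is obtained by replacing each eigenvariable by its depth. By Lemma~\ref{lem:tree}, a formula is determined by its home and its template, and the templates range over a finite set that depends only on $\sigma$. Let $\Theta$ consist of these templates and the sorts of the quantifiers of $\sigma$. Put
\[
\mu:=|\Theta|,\qquad \mathcal T_{d+1}:=\emptyset,\qquad
\mathcal T_k:=\mathcal P(\Theta)\times\mathcal P(\mathcal T_{k+1}),\qquad t_k:=|\mathcal T_k|\qquad(0\leq k\leq d).
\]

\begin{lemma}\label{lem:count}
A branch from $\sigma$ contains at most $\beta:=(\mu+t_1+1)\,\mu\,t_1\cdots t_d$ pairwise inequivalent sequents.
\end{lemma}
\begin{proof}
Consider a sequent on the branch and a node $a$ of depth $k$ in its tree. Let $L(a)$ consist of the sort of $a$, if $a$ is not the root, and the templates of the hypotheses with home $a$. The \emph{shape} of $a$ is
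\[
\sh(a):=\bigl(L(a),\{\sh(b)\mid b\text{ a child of }a\}\bigr)\in\mathcal T_k .
\]
Preorder each $\mathcal T_k$ by letting $(L,Z)\preceq(L',Z')$ if $L\subseteq L'$ and every element of $Z$ is $\preceq$ some element of $Z'$. The \emph{profile} of the sequent consists of:
\begin{enumerate}
\item the set $L(\text{root})$;
\item the set $D$ of all $z\in\mathcal T_1$ with $z\preceq\sh(a)$ for some child $a$ of the root;
\item the template of the goal;
\item the shapes of the eigenvariables $a_1,\dots,a_j$ on the path from the root to the home of the goal.
\end{enumerate}
Contexts only grow along the branch. By induction from the leaves, the shape of each node can then only grow in $\preceq$. So the first two components grow under inclusion, and together they take at most $\mu+t_1+1$ values. The third takes at most $\mu$ values and determines $j$. Given $j$, the fourth takes at most $t_1\cdots t_d$ values. Thus at most $\beta$ profiles occur.

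It remains to construct a morphism $h$ from any sequent to any other with the same profile. Let $h$ fix the initial variables and the root. We define it on eigenvariables from the top down, preserving parents and ensuring $\sh(a)\preceq\sh(ha)$. The nodes $a_1,\dots,a_j$ go to their counterparts, which have the same shapes. Any other child of the root has a suitable image because the sets $D$ agree. Any other child of an eigenvariable $a$ has a suitable image among the children of $ha$, because $\sh(a)\preceq\sh(ha)$.

Now $L(a)\subseteq L(ha)$ for every node, so $h$ preserves sorts. It sends a formula with home $a$ to the formula with the same template and home $ha$. Hence it sends assumed formulas to assumed formulas and the goal to the goal. Choosing a corresponding hypothesis variable for each hypothesis completes the morphism.
\end{proof}

\begin{theorem}[Equivalence]\label{thm:equiv}
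For every stratified sequent $\sigma$, the term $\Fin(\sigma)$ is defined and computable, and
\[
\sem{\Fin(\sigma)}=\Sol(\sigma).
\]
For fixed $d\geq1$, if $\sigma$ is positive, of size $n$ and of quantifier depth at most $d$, then $\Fin(\sigma)$ has size at most $\exp_{d+1}(O(n))$.
\end{theorem}
\begin{proof}
Let $n$ be the size of $\sigma$. In a chain of recursive calls of $\Fin$, the sequents with stable goals are pairwise inequivalent, except possibly for the last one. There are at most $n$ consecutive goals that are not stable, since these decrease in size. By Lemma~\ref{lem:count}, the recursion has depth at most $\ell:=(n+1)(\beta+1)$.

Each premise adds at most two declarations, so contexts have at most $n+2\ell$ of them. A spine is determined by one of at most $n$ target positions and by at most $n$ witnesses, which are variables. Hence each call makes $(n+2\ell)^{O(n)}$ further calls. So $\Fin(\sigma)$ is defined and, with its annotations, has size $(n+2\ell)^{O(n\ell)}$. All steps are effective, and Lemma~\ref{lem:full} gives the equation.

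In the positive case, a template is a subformula in which at most $d$ variables are replaced by numbers in $\{1,\dots,d\}$. Thus $\mu\leq nd^d+n=O(n)$. From $t_d=2^\mu$ and $t_k=2^{\mu+t_{k+1}}$ we get $\ell\leq\exp_d(O(n))$, and the size bound follows.
\end{proof}

\begin{remark}
Apart from the size bound, the argument needs only Lemma~\ref{lem:act}, the descent property and finite sets of moves. It applies to any calculus with these features, such as the polarized calculus of \cite{EMP25} with the usual quantifier rules added. Sequents may have several distinguished formulas, for instance a goal and a focus. Count these as hypotheses carrying distinct tags. The top-down construction above then shows that the shape of the root determines a sequent up to equivalence. As $\mathcal T_0$ is finite, $\Fin$ terminates if it tests for equivalence at every sequent.
\end{remark}

\section{Limits of finitary representation}\label{sec:limits}

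In the sequents of this section only $\impl$ and $\forall$ occur, and every hypothesis has at most one argument. Schemes are therefore words. In a word, the name of a hypothesis stands for the label of its elimination, followed by the labels of the abstractions that are then forced. A \emph{play} of a word is a sequence of successive moves with those labels.

\subsection{Stratification is necessary}

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $G$ be a pattern. Assume that the signature has one sort or that $G$ satisfies \textup{(S0)}. The following are equivalent.
\begin{enumerate}
\item $G$ is stratified.
\item $\Fin(\sigma)$ is defined for every $\sigma$ conforming to $G$.
\item Every $\sigma$ conforming to $G$ has a finitary representation.
\item For every $\sigma$ conforming to $G$, the schemes of the proofs of $\sigma$, written in prefix notation, form a context-free language.
\end{enumerate}
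If they fail, there is a counterexample using only $\impl$, $\forall$ and predicates of arity at most one.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:equiv} gives (1)$\To$(2), and Lemma~\ref{lem:full} gives (2)$\To$(3). Lemma~\ref{lem:aut} gives (3)$\To$(4), by reading the transitions of $\mathcal A_T$ as productions. Assume now that $G$ is not stratified. We refute (4).

In each case below, $s$ is the sort of some weak vertex and $b$ has sort $s$. The sequent declares a variable $c$ of sort $s$ and contains the hypotheses
\[
\nm{in}:\forall b\,(W(b)\impl q),\qquad \nm{out}:\forall b\,(q\impl W(b)),\qquad \nm{end}:q .
\]
These conform to $G$. A \emph{link} is a hypothesis $A\impl A'$ between unary atoms. Using it changes the goal from its target $A'$ to its argument $A$. There are no links initially. We shall give words $\mathbf x$ and $\mathbf z$, and a word $\mathbf y$ of $r\geq1$ link labels, such that for every $n$:
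\begin{itemize}
\item[(i)] Some play of $\mathbf x^n\mathbf z$ ends at the goal $q$, in a context where, for each $k\leq n$, the word $\mathbf y^k$ can be played from some goal $W(t)$ to some goal $W(t')$, with $t,t'$ of sort $s$.
\item[(ii)] Every play of $\mathbf x^n\mathbf z$ adds exactly $rn$ links. The argument of each link differs from its own target and from the targets of all links added later.
\end{itemize}
By (ii), links that are used consecutively are used in strictly reverse order of creation. With (i), it follows that
\[
\mathbf x^n\,\mathbf z\ \nm{in}\ \mathbf y^k\ \nm{out}\ \nm{in}\ \mathbf y^l\ \nm{out}\ \nm{end}
\]
is the scheme of a proof if and only if $k,l\leq n$. Context-free languages are closed under homomorphisms, inverse homomorphisms and intersection with regular languages. So (4) would make $\{0^n1^k2^l\mid k,l\leq n\}$ context-free. The pumping lemma, applied to $0^p1^p2^p$, rules this out. If the pumped factors contain no $0$, pump up. If they contain a $0$, they contain no $2$, and we pump down.

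\emph{Case 1: \textup{(S1)} fails} at an edge $u\to v$. Let $s$ be the sort of $v$, and let $a$ have the sort of $u$. Put
\begin{align*}
L_1(a)&:=\forall b\,\bigl(((W(b)\impl V(a))\impl q)\impl P(a)\bigr),\\
L_2(a)&:=\forall b\,\bigl(((V(a)\impl W(b))\impl q)\impl Q(b)\bigr).
\end{align*}
The goal is $q$. If $u$ is strong, add $f_1:\bigl(\forall a\,(L_1(a)\impl L_2(a)\impl P(a))\bigr)\impl q$. If $u$ is weak, add instead $f_1:(\forall a\,P(a))\impl q$, together with $\forall a\,L_1(a)$ and $\forall a\,L_2(a)$. In both cases add $f_2:(\forall b\,Q(b))\impl q$. All dependencies map to $u\to v$. The remaining strong quantifiers have images in $G$ because $u$ and $v$ are active.

Let $\mathbf x:=f_1L_1f_2L_2$ and let $\mathbf z$ be empty. The $j$-th play of $\mathbf x$ introduces an eigenvariable $a_j$ and adds a link $W(t)\impl V(a_j)$. It then introduces $b_j$ and adds a link $V(t')\impl W(b_j)$. Each target contains a variable absent from all earlier links, and differs from its own argument. This gives (ii) with $r=2$. For (i), choose $t=b_{j-1}$ and $t'=a_j$, where $b_0=c$. Let $\mathbf y$ list the two link labels in reverse order. It leads from $W(b_j)$ to $W(b_{j-1})$.

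\emph{Case 2: \textup{(S1)} holds and \textup{(S2)} fails.} Remove the feeding edges from an offending cycle. This leaves a cyclic list of paths $v_0\to\cdots\to v_j$ of $G$, with $j\geq1$. In each, $v_0$ is weak, and the other vertices are strong by (S1). The last vertex of each path has the sort of the first vertex of the next. Let $s$ be the sort at which the first path starts.

Use one unary predicate $W$ for each sort. For each path add the hypothesis $\forall a_0\,(C_1\impl q)$, where $a_i$ has the sort of $v_i$ and
\[
C_i:=\forall a_i\,\bigl((W(a_{i-1})\impl W(a_i))\impl C_{i+1}\bigr)\quad(1\leq i\leq j),\qquad C_{j+1}:=q .
\]
The goal is $q$. The only variable free in $C_i$, for $i\leq j$, is $a_{i-1}$, so the sequent conforms to $G$.

Let $\mathbf x$ use these hypotheses once each, in order, and let $\mathbf z$ be empty. Let $\mathbf y$ list, in reverse order, the labels of the links added by $\mathbf x$. The target of each link contains the eigenvariable introduced just before it, which gives (ii). For (i), always take the most recent eigenvariable as the witness for $a_0$, starting with $c$. The links then form a single chain.

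\emph{Case 3: \textup{(S0)} fails.} By assumption there is only one sort. There is a weak vertex and a function symbol $\varphi$, and we write $\varphi b$ for $\varphi(b,\dots,b)$. Take the goal $P(c)$ and add
\[
f_1:\forall b\,\bigl(((W(b)\impl W(\varphi b))\impl P(\varphi b))\impl P(b)\bigr),\qquad f_2:\forall b\,(q\impl P(b)).
\]
Let $\mathbf x:=f_1$ and $\mathbf z:=f_2$. The only play of $\mathbf x^n\mathbf z$ adds the links $W(\varphi^ic)\impl W(\varphi^{i+1}c)$ for $i<n$. So (i) and (ii) hold with $r=1$.
\end{proof}

\subsection{The size bound is optimal}

\begin{theorem}[Lower bound]\label{thm:size}
For all $d\geq1$ and $n\geq10$ there is a positive, one-sorted, function-free sequent of size $O(n+d)$ and quantifier depth $d$ with the following property. Every nondeterministic finite automaton for the schemes of its proofs has at least $\exp_{d+1}(n/2)$ states. In particular, each of its finitary representations has at least that size.
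\end{theorem}
\begin{proof}
The search first builds a tree of eigenvariables and then inspects it. Let $P_0,Q_0,p_1,\dots,p_n$ be nullary atoms. For $1\leq k\leq d$, write $P_k$ and $Q_k$ for unary atoms $P_k(a_k)$ and $Q_k(a_k)$. For $k<d$ and $1\leq i\leq n$ put
\[
\nm{ret}_k:=P_k\impl P_{k+1},\qquad \nm{down}_k:=Q_{k+1}\impl Q_k,\qquad \nm{up}_k:=Q_k\impl Q_{k+1},
\]
\[
\nm{has}_i:=(p_i\impl Q_d)\impl Q_d,\qquad \nm{set}_i:=(\nm{has}_i\impl P_d)\impl P_d .
\]
Let $H_d$ be the list $\nm{set}_1,\dots,\nm{set}_n$. For $k<d$, let $H_k$ consist of the single formula
\[
\nm{new}_k:=\bigl(\forall a_{k+1}\,(H_{k+1}\impl\nm{ret}_k\impl\nm{down}_k\impl\nm{up}_k\impl P_{k+1})\bigr)\impl P_k .
\]
The sequent has the hypotheses $\nm{new}_0$, $\nm{switch}:Q_0\impl P_0$ and $\nm{end}:Q_0$, and the goal $P_0$.

Let $O_{d+1}:=\{1,\dots,n\}$, and let $O_k$ be the set of subsets of $O_{k+1}$ with $\lfloor|O_{k+1}|/2\rfloor$ elements. For $j\geq10$ we have $\binom j{\lfloor j/2\rfloor}\geq2^j/(j+1)\geq2\cdot2^{j/2}$. Hence $|O_0|\geq\exp_{d+1}(n/2)$. For $z\in O_k$ define words, with products taken in some fixed order:
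\[
\begin{array}{lll}
\mathbf b(z):=\prod_{i\in z}\nm{set}_i,&\mathbf t(z):=\prod_{i\in z}\nm{has}_i&(k=d),\\[1ex]
\mathbf b(z):=\prod_{w\in z}\nm{new}_k\,\mathbf b(w)\,\nm{ret}_k,\quad&\mathbf t(z):=\prod_{w\in z}\nm{down}_k\,\mathbf t(w)\,\nm{up}_k\quad&(k<d).
\end{array}
\]
For $z\in O_0$, the word $\mathbf b(z)$ has exactly one play. It returns to $P_0$ and creates a tree whose root represents $z$. A node representing $w\in O_k$, with $k<d$, has one child for each element of $w$. A node representing $w\in O_d$ carries the hypotheses $\nm{has}_i$ with $i\in w$.

From a goal $Q_k$ at a node, $\nm{down}_k$ leads to any child, and $\nm{up}_k$ returns to the parent. Suppose that the node represents $w\in O_k$, and let $w'\in O_k$. By downward induction on $k$, the word $\mathbf t(w')$ can be played there exactly when $w'\subseteq w$, and every such play ends at the same node. Since $w$ and $w'$ have the same cardinality, the condition means $w'=w$.

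Thus, for $z,z'\in O_0$, the word $\mathbf b(z)\,\nm{switch}\,\mathbf t(z')\,\nm{end}$ is the scheme of a proof exactly when $z=z'$. Choose an accepting run for each $z$. The states reached after $\mathbf b(z)$ are pairwise distinct, since otherwise two runs could be spliced. The last claim follows from Lemma~\ref{lem:aut}.
\end{proof}

Taking $n=d$ shows that there is no elementary bound for the class of all positive sequents.

\subsection{Individual sequents}

A sequent is a \emph{core} if all its endomorphisms are bijective. They are then automorphisms, by finiteness. The image of an endomorphism is an equivalent sequent. So, by repeatedly passing to smaller images, one computes from any sequent an equivalent core. If $\kappa$ is a core and $e:\kappa\to\tau$ is a contraction, then $e$ has a left inverse, namely $(ge)^{-1}g$ for any $g:\tau\to\kappa$. In particular, equivalent cores are isomorphic, and we identify them.

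Let $\Cores(\sigma)$ be the least set that contains the core of $\sigma$ and, with each $\kappa$, the cores of all premises $\kappa_{m,i}$.

\begin{theorem}[Exact criterion]\label{thm:core}
Suppose that no function symbol has the sort of a weak quantifier of $\sigma$ as its result sort. Then $\sigma$ has a finitary representation if and only if $\Cores(\sigma)$ is finite, and in that case a representation can be computed. This property is semi-decidable. It is undecidable already for one-sorted function-free sequents over $\impl$ and $\forall$.
\end{theorem}
\begin{proof}
Modify $\Fin$ as follows. At every call, first pass to the core $\kappa$ by a contraction $h$. Return $h^*X$ if some $X:\kappa$ is in $\Xi$. Otherwise return $h^*$ applied to the fixed-point term that sums over all moves of $\kappa$. This recursion is finitely branching, and it terminates exactly when $\Cores(\sigma)$ is finite. By Lemma~\ref{lem:full}, it then produces a representation.

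Conversely, let $T$ represent $\sigma$. We claim that for each $\kappa\in\Cores(\sigma)$ there are a state $U:\tau$ of $T$ and a contraction $e:\kappa\to\tau$ with $e^*\sem U=\Sol(\kappa)$. Distinct cores are inequivalent and so need distinct states. The claim therefore shows that $\Cores(\sigma)$ is finite.

It suffices to find any subterm $U$ with this property, since we can then pass to $\hat U$ and $c_Ue$. For the core of $\sigma$, take $T$ and use Lemma~\ref{lem:decon}. Suppose that the claim holds for $\kappa$, with $U$ and $e$, and let $m$ be a move of $\kappa$. Since $e^*\sem U=\Sol(\kappa)$, the state $U$ has a summand $(em)\tup{U_i}_i$ with $e_{m,i}^*\sem{U_i}=\Sol(\kappa_{m,i})$. Let $g$ be a left inverse of $e$. Then $g(em)=m$, so $g_{em,i}$ is a morphism from $\tau_{em,i}$ to $\kappa_{m,i}$. Hence $e_{m,i}$ is a contraction. Composing it with a morphism from the core of $\kappa_{m,i}$ to $\kappa_{m,i}$ proves the claim for that core.

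For undecidability we reduce the halting problem for deterministic two-counter machines started with zero counters \cite{Minsky}. Counter values are positions in a chain $c_0,c_1,\dots$ of variables, which is extended before each step. Only $c_0$ is declared initially. For each machine state $i$ take ternary predicates $Q_i$ and $Q'_i$, whose arguments are the end of the chain and the two counters.

We define a list $H(c,c')$ of formulas, starting with a binary atom $S(c,c')$. If state $i$ increments the first counter and goes to $j$, the list contains
\[
\forall u\forall b\,(Q'_j(u,c',b)\impl Q_i(u,c,b)).
\]
If state $i$ goes to $j$ when the first counter is zero, and otherwise decrements it and goes to $k$, we use
\[
\forall u\forall b\,(Q'_k(u,c,b)\impl Q_i(u,c',b))\qquad\text{and}\qquad
\forall u\forall b\,(Q'_j(u,c_0,b)\impl Q_i(u,c_0,b)).
\]
The first goes into $H(c,c')$ and the second into the initial context. The second counter is treated symmetrically. For each state $i$, the initial context also contains
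\[
\forall c\forall a\forall b\,\Bigl(\bigl(\forall c'\,(H(c,c')\impl Q_i(c',a,b))\bigr)\impl Q'_i(c,a,b)\Bigr).
\]
The goal is $Q'_0(c_0,c_0,c_0)$, where $0$ is the initial state.

At a goal $Q_i$, the chain extends beyond both counters. So every sequent reached has exactly one move, with one premise, until a halting state is reached, where there is none. If the machine halts, $\Sol(\sigma)$ is finite and $\Fin(\sigma)$ is defined.

Otherwise there is a single infinite branch. Its $S$-hypotheses form directed paths of unbounded length, and a path has no morphism to a shorter one. So the branch meets infinitely many equivalence classes. All their cores lie in $\Cores(\sigma)$. Indeed, let $\tau$ have the single move $m$, let $\kappa$ be its core, and take $g:\tau\to\kappa$ and $e:\kappa\to\tau$. Then $e(gm)=m$, so the premise of $gm$ is equivalent to that of $m$ by Lemma~\ref{lem:act}. Hence $\Cores(\sigma)$ is infinite.
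\end{proof}

\section{Application: analysis of proof search}\label{sec:appl}

As in the propositional case, the search needs to be run only once, to compute $\Fin(\sigma)$. The counting function of \cite{EMP19} even keeps its definition:
\[
\#(h^*X):=0,\qquad \#\Bigl(\gfp X.\sum_m m\tup{T_{m,i}}_i\Bigr):=\sum_m\prod_i\#(T_{m,i}).
\]

\begin{theorem}
For a stratified sequent $\sigma$, it is decidable whether $\sigma$ has a proof, whether it has a solution, and whether it has an infinite solution. More generally, it is decidable whether the scheme of some solution satisfies a given monadic second-order sentence. It is also decidable whether $\sigma$ has finitely many proofs, and in that case their number is $\#(\Fin(\sigma))$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:aut}, we can compute a finite tree automaton for the schemes of the solutions. The existence of a run and the finiteness of a tree are expressible in the monadic second-order theory of the complete $k$-ary tree, which is decidable \cite{Rab69}. This gives the first claims. Each finite scheme belongs to finitely many proofs, because the sets of moves are finite. So there are finitely many proofs exactly when the automaton accepts finitely many finite trees, which is decidable.

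Replace each $h^*X$ in $\Fin(\sigma)$ by the empty sum. The result denotes a finite forest $N$ with $\#(\Fin(\sigma))$ members, all of them proofs. Any other proof follows $\Fin(\sigma)$ from the root to some $h^*X$, passing the binder of $X$. It thus has a subproof $M$ of a sequent $\rho$, and a proper subproof $M'$ of $M$ that proves some $\rho'\sim\rho$. Replace $M'$ by the image of $M$ under a morphism $\rho\to\rho'$. The new proof is larger, and is again not a member of $N$. Hence, if there are finitely many proofs, all of them are members of $N$.
\end{proof}

\section{Final remarks}\label{sec:final}

\textbf{Contribution.} In propositional logic, the Equivalence Theorem follows from the subformula property. In first-order logic one must also control how eigenvariables are linked. Stratified patterns confine the links to a tree of bounded height. Every other pattern covered by Theorem~\ref{thm:dich} lets the search build a chain and measure it afterwards. Since the obstruction is stated in terms of schemes, it applies to any notion of finite representation from which a grammar of schemes can be read off.

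\medskip
\textbf{Related work.} Forests, the fixed-point calculus, the function $\Fin$ and the induction in Lemma~\ref{lem:full} follow \cite{EMP21}. Grammars for propositional proof schemes go back to \cite{TAH96}.

Mints \cite{Min68} showed that provability of positive sequents is decidable. Dowek and Jiang \cite{DJ06} reproved this for $\impl$ and $\forall$ by bracketing contexts and merging identical brackets. Their later paper \cite{DJ09} proves the analogue of statement (4) of Theorem~\ref{thm:dich} for that fragment. Its expansion of a proof along a ``partial duplication'' is a forerunner, for finite proofs, of our $h^*$. Theorem~\ref{thm:equiv} goes beyond that work by representing the entire search, with infinite and failing runs, for all connectives and with weak quantifiers. Theorem~\ref{thm:dich} supplies the converse. Theorem~\ref{thm:size} shows that their grammar, which becomes a tree automaton for our schemes when terms are erased, necessarily has non-elementary size.

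Trees of eigenvariables for positive formulas are the memory of the Eden automata of Schubert, Urzyczyn and Walukiewicz-Chrz\c{a}szcz \cite{SUW15,SUW16}. The counting of shapes in Lemma~\ref{lem:count} adapts the argument that there are finitely many cores of bounded tree-depth \cite{NO06}. Condition (S2) is analogous to weak acyclicity in data exchange \cite{FKMP05} and to stratified vocabularies in classical many-sorted logic \cite{ARS10}. The criterion in Theorem~\ref{thm:core} is modelled on the completeness of the core chase \cite{DNR08}.

\medskip
\textbf{Only seemingly related work.} The undecidability results for the Mints hierarchy \cite{SUZ16} and the lower bounds of \cite{SUW15,SUW16} concern provability, or a restricted form of it. The sequents constructed in Theorems~\ref{thm:dich} and~\ref{thm:size} are provable in at most two moves. What is hard to describe is the set of all their proofs. The Arcadian automata of \cite{ZS16} describe proof construction for every first-order formula, but they use an unbounded store and their emptiness problem is undecidable. In this respect they resemble Proposition~\ref{prop:all}.

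\medskip
\textbf{Future work.} We have not completely classified the many-sorted patterns that violate (S0). It would also be of interest to refine patterns so that they record when a witness is determined by the goal, as it often is in logic programs.

\end{document}
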